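# New upper and lower bounds for affine and strong blocking sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the main upper bound and the main lower bound of Bishnoi, D'haeseleer, Gijswijt and Potukuchi. For every $q\ge3$ and $s\ge2$, we lower the leading constant in their upper bound for sets that meet all codimension-$s$ affine subspaces of $\mathbb F_q^k$. We also prove that a strong blocking set in $\mathrm{PG}(k-1,q)$ has at least $(q-1+\sqrt q/16-o(1))k$ points. The previous bound was $(q+O(1))k$, and the minimum-distance method behind it cannot give more than $(q+O(\log q))k$.

## 1. Introduction

Let $b_q(k,s)$ be the smallest size of a subset of $\mathbb F_q^k$ that meets every affine subspace of codimension $s$. A *strong $t$-blocking set* in $\mathrm{PG}(k-1,q)$ meets every subspace of codimension $t$ in a set spanning that subspace. Let $b_q^*(k,t)$ be its smallest size. For $t=1$ one speaks of a *strong blocking set*, and $b_q^*(k,1)$ is also the shortest length of a $k$-dimensional minimal code.

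Throughout, $q,s,t$ are fixed and $k\to\infty$. Put
$$\beta_q=\liminf_{k\to\infty} b_q^*(k,1)/k .$$

### Previous results

The theorem of Jamison [11] and Brouwer–Schrijver [8] states that $b_q(k,1)=(q-1)k+1$. It implies $b_q(k,s)\ge(q^s-1)(k-s+1)+1$. The main theorem of Bishnoi, D'haeseleer, Gijswijt and Potukuchi [5, Theorem 1.1] gives, for $q\ge3$ and $s\ge2$,
$$b_q(k,s)\le C_0(q,s)\,k+O(1),\qquad C_0(q,s)=\frac{s(q^s-1)}{\log_q\frac{q^4}{q^3-q+1}}. \tag{1}$$
The case $s=2$ was obtained independently in [1], in terms of strong blocking sets.

Alfarano, Borello, Neri and Ravagnani [2] proved $\beta_q\ge q+1$. Using the MRRW bound, [5, Theorem 1.4] and Scotti [13] improved this to
$$\beta_q\ge q+\varepsilon(q),\qquad\text{where }\varepsilon(q)\to\sqrt2+\tfrac12\text{ as }q\to\infty. \tag{2}$$

To my knowledge, (1) and (2) have not been improved in this regime; see [6, §2.1] for a recent account of strong blocking sets. The later papers [3, 6, 7, 10] concern explicit constructions.

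### New results

Let $p=p(q,s)$ be the probability that a fixed nonzero vector of $\mathbb F_q^s$ lies outside the span of $s$ independent uniformly random vectors.

**Theorem 1.** For every prime power $q\ge3$ and every $s\ge2$,
$$b_q(k,s)\le C_1(q,s)\,k+O(\log k),\qquad 
C_1(q,s)=\frac{s\left(q^s-\frac{s+1}2\right)}{\log_q\frac1p-\frac{s-1}2\log_q\frac{q^s}{q^s-1}} .$$
Moreover,
$$C_1(q,s)<\frac{s(q^s-1)}{\log_q(1/p)}\le C_0(q,s).$$

The middle quantity is what the construction of [5] gives when its failure probability is computed exactly. The strict inequality comes from a different construction. The numerical gain is modest. For $(q,s)=(3,2)$ the constant drops from about $14.95$ to $14.76$, and for $(3,3)$ from about $72.89$ to $70.90$.

**Theorem 2.** For every prime power $q$,
$$\beta_q\ge q-1+\frac{\sqrt q}{16}.$$
More generally, $\liminf_k b_q^*(k,t)/k\ge q^{t-1}\left(q-1+\sqrt q/16\right)$ for every $t\ge1$.

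This improves (2) for $q>2304$. It replaces the constant $c_q=1+\Theta(1/q)$ of [5, Theorem 1.4] by $1+\Omega(1/\sqrt q)$.

The proofs of (2) use only that a minimal code has minimum distance greater than $(q-1)(k-1)$. No improvement of the MRRW bound can yield Theorem 2 in this way. To see this, let $q\ge7$ and $K=\ln q+4$, and take $\lceil(q-1+K)k\rceil\le 2qk$ random vectors in $\mathbb F_q^k$. The number $X$ of them in a fixed hyperplane satisfies $\mathbb E e^X\le e^{3.5k}$, so $\Pr(X>Kk)<q^{-k}$. Hence there are codes of dimension $k$, distance at least $(q-1)k$ and length $\lceil(q+\ln q+3)k\rceil$.

Finally, [5, §7] asks whether $\liminf_k b_q(k,2)/k>q^2$ for every $q$. A short argument settles this for even $q\ge4$.

**Proposition 3.** If $q\ge4$ is a power of $2$, then $\liminf_k b_q(k,2)/k>q^2$.

A factor of roughly $s$ still separates the upper and lower bounds. We do not improve the bounds of [5] for $q=2$ or for trifferent codes.

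## 2. Proof of Theorem 1

The construction in [5] is a union of random $s$-dimensional subspaces that share the origin. We use affine $s$-flats, each spanned by $s+1$ random points, and we use every random point in two flats. This saves $(s+1)/2$ points per flat instead of one. The work lies in controlling the resulting dependence.

Subspaces with shared spanning points appear in the explicit constructions [3, 7]. Overlapping local constraints were used for nonlinear trifferent codes in [4].

Write $Q=q^s$, $N=Q-1$ and $\Omega=\mathbb F_q^s\setminus\{0\}$.

**Lemma 4.** We have $q^{-1}-q^{-3}<p\le (q^3-q+1)/q^4$, with equality on the right when $s=2$.

*Proof.* Let $Y$ count the linear functionals that equal $1$ on the fixed vector and vanish on the $s$ random vectors. Then $Y$ is $0$ or a power of $q$, and $p=\Pr(Y>0)$. Counting affinely independent tuples of such functionals gives
$$\mathbb EY=q^{-1},\qquad \mathbb E\,Y(Y-1)=q^{-2}(1-q^{1-s}),$$
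$$\mathbb E\,Y(Y-1)(Y-q)=q^{-3}(1-q^{1-s})(1-q^{2-s}).$$
We also have
$$Y-\frac{Y(Y-1)}q\le \mathbf 1_{Y>0}\le Y-\frac{Y(Y-1)}q+\frac{Y(Y-1)(Y-q)}{q^3}.$$
Indeed, for $Y>0$ the two gaps are $(Y-1)(Y-q)/q$ and $(Y-1)(Y-q)(Y-q^2)/q^3$.

Taking expectations gives $p\ge q^{-1}-q^{-3}+q^{-s-2}$, with equality for $s=2$. For $s\ge3$ it also gives
$$p\le q^{-1}-q^{-3}+q^{-5}+q^{-6}<q^{-1}-q^{-3}+q^{-4}.\qquad\square$$

For $x_0,\dots,x_s\in\Omega$, let $\Phi(x_0,\dots,x_s)$ be $1$ if their affine span avoids $0$, and $0$ otherwise. The function $\Phi$ is symmetric and $\mathrm{GL}_s(q)$-invariant.

We have $\Phi=1$ exactly when $x_0\notin\langle x_1-x_0,\dots,x_s-x_0\rangle$. There are $NQ^sp$ such tuples, so
$$\alpha:=\mathbb E\Phi=p\,(Q/N)^s.$$
Here and in the next two lemmas, the variables $x,x_i$ are independent and uniform on $\Omega$.

**Lemma 5.** Let $f:\Omega\to\mathbb R$ have mean $0$, and put $\sigma^2=\mathbb Ef^2$. For $z\in\Omega^s$, let $Rf(z)=\mathbb E_x\Phi(x,z)f(x)$. Then $\mathbb E_z(Rf(z))^2\le\alpha\sigma^2/N$.

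*Proof.* Let $A_z=\{x:\Phi(x,z)=1\}$. Then $\mathbb E|A_z|=\alpha N$, and $A_{gz}=gA_z$ for $g\in\mathrm{GL}_s(q)$. It therefore suffices to show, for fixed $z$ and uniform $g$, that
$$\mathbb E_g\Big(\sum_{x\in A_z}f(gx)\Big)^2\le|A_z|\sigma^2. \tag{3}$$

Let $W$ be the affine span of $z$. If $0\in W$, then $A_z$ is empty. Otherwise
$$A_z=W\sqcup(\mathbb F_q^s\setminus\langle W\rangle).$$
Let $w$ and $v$ be the sizes of these two parts. A point of $W$ is proportional to no other point of $A_z$. The second part is closed under multiplication by nonzero scalars.

Put $\tau=\mathbb E_x\big[f(x)\sum_{c\ne0}f(cx)\big]$. This equals $N^{-1}\sum_\ell\big(\sum_{x\in\ell\setminus\{0\}}f(x)\big)^2$, where $\ell$ runs over the lines through $0$. Hence $0\le\tau\le(q-1)\sigma^2$.

Since $f$ has mean zero, the average of $f(x)f(x')$ over linearly independent pairs is $-\tau/(Q-q)$. So the left side of (3) equals
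$$w\sigma^2+v\tau-\frac{I\tau}{Q-q},$$
where $I$ is the number of ordered linearly independent pairs in $A_z$.

Either $v=0$ or $v\ge Q-Q/q$. In both cases
$$I\ge v(v-q+1)\ge v(1-1/q)(Q-q).$$
Thus the left side of (3) is at most $w\sigma^2+v\tau/q\le(w+v)\sigma^2$. $\square$

The key inequality is the following. It is an equality for constant functions.

**Lemma 6.** For $q\ge3$, $s\ge2$ and every $h:\Omega\to[0,\infty)$,
$$\mathbb E\Big[\Phi(x_0,\dots,x_s)\prod_{i=0}^sh(x_i)\Big]\le\alpha\,(\mathbb Eh^2)^{(s+1)/2}.$$

*Proof.* We may assume $\mathbb Eh=1$. Put $f=h-1$ and $b=(\mathbb Eh^2)^{1/2}\ge1$, so that $\mathbb Ef^2=b^2-1$. Write
$$\prod_{i=0}^sh(x_i)=1+\sum_{j=0}^sf(x_j)\prod_{i<j}h(x_i).$$
Since $\mathrm{GL}_s(q)$ is transitive on $\Omega$, we have $\mathbb E[\Phi f(x_j)]=0$. Averaging first over $x_j$, and then using Cauchy–Schwarz and Lemma 5, we get
$$\mathbb E\Big[\Phi f(x_j)\prod_{i<j}h(x_i)\Big]
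=\mathbb E\Big[\Phi f(x_j)\Big(\prod_{i<j}h(x_i)-1\Big)\Big]
\le\sqrt{\tfrac\alpha N(b^2-1)(b^{2j}-1)} .$$
We need the sum of these terms to be at most $\alpha(b^{s+1}-1)$. It suffices to prove
$$\frac1{\sqrt{N\alpha}}\sum_{j=1}^s\sqrt{1+b^2+\dots+b^{2j-2}}\le\frac{1+b+\dots+b^s}{1+b}. \tag{4}$$

*Case $s=2$.* Here $N\alpha=(q^3-q+1)/(q^2-1)>3$. For $b\ge1$,
$$\frac{1+\sqrt{1+b^2}}{\sqrt3}\le\frac{b+\sqrt2}{\sqrt3}\le\frac34(1+b)\le\frac{1+b+b^2}{1+b}.$$

*Case $s\ge3$.* By Lemma 4,
$$N\alpha\ge pQ>8\cdot3^{s-3}\ge \frac{4s^3}{(s+1)^2}.$$
The $j$-th summand in (4) is at most $\sqrt s\,b^{j-1}$. So the left side of (4) is at most $\frac{s+1}{2s}\sum_{i<s}b^i$. Now (4) follows from
$$2s\sum_{i=0}^sb^i-(s+1)(1+b)\sum_{i=0}^{s-1}b^i=\sum_{i=1}^{s-1}(b^i-1)(b^{s-i}-1)\ge0.\qquad\square$$

**The construction.** Let $m$ be a positive integer and $M=(s+1)m$. Choose $P_1,\dots,P_M\in\mathbb F_q^k$ independently and uniformly. Fix a partition of $\{1,\dots,M\}$ into $m$ blocks of size $s+1$. Obtain a second partition by applying an independent uniform permutation.

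For each of the $2m$ blocks, take the affine span of the corresponding points. Let $B$ be the union of these spans. Then
$$|B|\le M+2m(Q-s-1)=m(2Q-s-1). \tag{5}$$

Fix an affine subspace $F$ of codimension $s$. Write $F=A^{-1}(0)$ for an affine surjection $A:\mathbb F_q^k\to\mathbb F_q^s$. The vectors $A(P_i)$ are independent and uniform.

Let $\mathcal G\subseteq\Omega^M$ consist of the sequences with $\Phi=1$ on every block of the first partition. Split $\Omega^M$ into its orbits $\mathcal T$ under permutations of the coordinates. A uniform permutation sends a sequence to a uniform element of its orbit, so
$$\Pr(B\cap F=\emptyset)=Q^{-M}\sum_{\mathcal T}\frac{|\mathcal G\cap\mathcal T|^2}{|\mathcal T|}.$$

There are at most $(M+1)^N$ orbits. Suppose the sequences in $\mathcal T$ have empirical distribution $\nu$, with entropy $H$ in nats. The standard estimate for multinomial coefficients gives $|\mathcal T|\ge(M+1)^{-N}e^{MH}$.

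Apply Lemma 6 with $h=\sqrt\nu$, for which $\mathbb Eh^2=1/N$. This gives
$$|\mathcal G\cap\mathcal T|\,e^{-MH/2}\le\sum_{x\in\mathcal G}\prod_{i=1}^Mh(x_i)\le\big(\alpha N^{(s+1)/2}\big)^m .$$
Therefore
$$\Pr(B\cap F=\emptyset)\le(M+1)^{2N}\alpha^{2m}(N/Q)^M=(M+1)^{2N}\big(p^2(Q/N)^{s-1}\big)^m .$$

Put $L=\ln(1/p)$, $\ell=\ln(Q/N)$ and $\gamma=(s-1)/2$. By Lemma 4,
$$L>\ln 3>1>N\ell>\gamma\ell .$$
There are at most $q^{s(k+1)}$ choices of $F$. Hence the union bound succeeds for some
$$m=\frac{sk\ln q}{2(L-\gamma\ell)}+O(\log k).$$
By (5), this proves the bound of Theorem 1 with $C_1=s\ln q\cdot\frac{N-\gamma}{L-\gamma\ell}$.

Finally, $L>N\ell$ gives $\frac{N-\gamma}{L-\gamma\ell}<\frac NL$. The comparison with $C_0$ then follows from Lemma 4. $\blacksquare$

## 3. Proof of Theorem 2

The statement for general $t$ follows from the case $t=1$. Indeed, for $t\ge2$, every hyperplane section of a strong $t$-blocking set is a strong $(t-1)$-blocking set of that hyperplane. Some hyperplane contains at most a $1/q$ fraction of the points. Hence $b_q^*(k,t)\ge q\,b_q^*(k-1,t-1)$.

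For $t=1$, we attach to a small strong blocking set a polynomial $G$ with $G(0)\approx1$ and essentially nonnegative coefficients. We show that $G$ grows slowly along the positive axis and is exponentially small near the negative axis. Together these facts contradict Jensen's formula.

### 3.1 Setup

Put
$$K=\frac{\sqrt q}{16},\qquad r=\frac1{2\sqrt q},\qquad \beta=\beta_q,\qquad \mu=\frac\beta q .$$
Suppose for a contradiction that $\beta<q-1+K$. Since $\beta\ge q+1$ by [2, Theorem 2.14], we have
$$K>2,\quad q>1024,\quad r<\tfrac1{64},\quad Kr=\tfrac1{32},\quad \mu-1+\tfrac1q<\tfrac Kq=\tfrac r8,\quad\mu<1.002. \tag{6}$$

Let $k\to\infty$ along a sequence for which there are strong blocking sets $B$ with $|B|=(\beta+o(1))k$. Represent the points of $B$ by vectors in $V=\mathbb F_q^k$, and write $\operatorname{rk}S=\dim\langle S\rangle$. All error terms below are uniform in the subspaces and complex numbers that appear.

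By [2, Theorem 2.8], more than $(q-1)(k-1)$ points of $B$ lie outside any hyperplane. So for large $k$,
$$\text{every proper subspace contains at most }Kk\text{ points of }B. \tag{7}$$

**Lemma 7.** There is a partition $B=T\sqcup B_0$ with $|T|\le Kk$ such that $|J|\le2K\operatorname{rk}J$ for every $J\subseteq B_0$ with $\operatorname{rk}J<k$.

*Proof.* Take $T\subseteq B$ maximal subject to $\operatorname{rk}T<k$ and $|T|\ge2K\operatorname{rk}T$. The empty set satisfies these conditions. By (7), $|T|\le Kk$ and $\operatorname{rk}T\le k/2$.

Suppose that $J\subseteq B\setminus T$ violates the conclusion. Then (7) gives $\operatorname{rk}J<k/2$, so $T\cup J$ contradicts the maximality of $T$. $\square$

For a proper subspace $U$, call $x\in B$ *$U$-twinned* if $\langle U,x\rangle=\langle U,y\rangle$ for some $y\in B\setminus\{x\}$.

**Lemma 8.** At most $2\beta\dim U+o(k)$ points of $B$ are $U$-twinned.

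*Proof.* Let $d=k-\dim U$. Let $m$ be the number of distinct projective points of $V/U$ that are images of points of $B\setminus U$. If $d\ge2$, these points form a strong blocking set.

By the definition of $\beta$, for each $\eta>0$ there is a constant $C_\eta$ such that $m\ge(\beta-\eta)d-C_\eta$ for all $d$. Hence $m\ge\beta d-o(k)$ uniformly in $U$, and so
$$|B|-m\le\beta\dim U+o(k).$$
Each point of $B\cap U$ contributes $1$ to $|B|-m$. Each fibre of size $j\ge2$ contributes $j-1\ge j/2$. So at most $2(|B|-m)$ points are twinned. $\square$

### 3.2 The polynomial

Let $n=|B_0|$. Then $n/q\le\mu k+o(k)$, and in particular $n/q\le2k$ for large $k$. For $u\in V^*$, put
$$X(u)=|B_0\cap\ker u|,\qquad \xi_x(u)=\mathbf 1_{u(x)=0}-\frac1q .$$
Define
$$G(z)=q^{-k}\sum_{u\ne0}\ \prod_{x\in B_0}\big(1+z\,\xi_x(u)\big)=\sum_jg_jz^j .$$
Then $G(0)=1-q^{-k}$. The next lemma rests on the usual MacWilliams–Delsarte positivity.

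**Lemma 9.** If $|z|=r$, then $|G(z)|\le G(r)+o(1)$.

*Proof.* Let $\chi$ be a nontrivial additive character of $\mathbb F_q$. Then $\xi_x(u)=q^{-1}\sum_{c\ne0}\chi(cu(x))$. By orthogonality of characters, $\sum_{u\in V^*}\prod_{x\in J}\xi_x(u)\ge0$ for every $J\subseteq B_0$. Removing the term $u=0$ gives
$$g_j\ge-q^{-k}n^j/j!.$$

For $u\ne0$, (7) gives $\sum_x|\xi_x(u)|\le Kk+n/q\le2Kk$. Hence also
$$|g_j|\le(2Kk)^j/j!\le(2eKk/j)^j .$$

Use the first bound for $j\le k/2$ and the second for $j>k/2$. This yields
$$\sum_{j:\,g_j<0}|g_j|r^j\le q^{-k/2}e^{rn/q}+\sum_{j>k/2}(e/8)^j=o(1).$$
Thus $|G(z)|\le\sum_j|g_j|r^j=G(r)+o(1)$. $\square$

### 3.3 The positive axis

**Lemma 10.** We have $\ln G(r)\le0.054\,r^2k+o(k)$.

*Proof.* Fix $0<z\le r$. Put $a=1-z/q>0.9999$ and $\lambda=z/a$. Then
$$G(z)=q^{-k}a^n\sum_{u\ne0}(1+\lambda)^{X(u)}. \tag{8}$$

We use a version of the random-cluster coupling of Edwards and Sokal [9]. Choose a pair $(u,S)$, with $u\ne0$ and $S\subseteq B_0\cap\ker u$, with probability proportional to $\lambda^{|S|}$. This distribution has the following properties.

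- The law of $u$ is proportional to $(1+\lambda)^{X(u)}$. Given $u$, each point of $B_0\cap\ker u$ lies in $S$ with probability $\lambda/(1+\lambda)$.
- The law of $S$ is proportional to $\omega(S)=\lambda^{|S|}(q^{k-\operatorname{rk}S}-1)$. Given $S$, the functional $u$ is uniform among the nonzero functionals vanishing on $S$.

Put $w=\mathbb EX/(1+\lambda)$. The first property gives $\mathbb E|S|=\lambda w$ and $\mathbb E(X-|S|)=w$.

Let $D(S)=(B_0\cap\langle S\rangle)\setminus S$ and $\Delta=\mathbb E|D(S)|$. Given $S$, a point outside $\langle S\rangle$ lies in $\ker u$ with probability at most $1/q$. Hence
$$w\le\Delta+n/q. \tag{9}$$
Since $d\lambda/dz=a^{-2}$, differentiating (8) gives
$$(\ln G)'(z)=a^{-2}\Big(w-\frac{an}q\Big)\le a^{-2}\Big(\Delta+\frac{zn}{q^2}\Big). \tag{10}$$

It remains to bound $\Delta$. Let $S^*$ be the set of those $x\in S$ that are $\langle S\setminus\{x\}\rangle$-twinned. We claim that
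$$D(S)\subseteq\langle S^*\rangle .$$
Take $y\in D(S)$ and a minimal $C\subseteq S$ with $y\in\langle C\rangle$. For each $x\in C$, the exchange property gives $\langle S\setminus\{x\},y\rangle=\langle S\rangle$. Thus $C\subseteq S^*$, which proves the claim.

Since $\operatorname{rk}S<k$, Lemma 7 now gives $|D(S)|\le2K|S^*|$. Therefore
$$\Delta\le2K\,\mathbb E|S^*|. \tag{11}$$

To estimate $\mathbb E|S^*|$, rewrite each pair $(S,x)$ with $x\in S^*$ as $(S'\cup\{x\},x)$. Here $x\in B_0\setminus S'$ is $\langle S'\rangle$-twinned. We have
$$\omega(S'\cup\{x\})=\lambda\,\omega(S')\ \text{ if }x\in D(S'),\qquad
\omega(S'\cup\{x\})\le\frac\lambda q\,\omega(S')\ \text{ if }x\notin\langle S'\rangle .$$
Sum over $S'$ and $x$, and apply Lemma 8 to the terms of the second kind. Together with (9), this gives
$$\mathbb E|S^*|\le\lambda\Delta+\frac\lambda q\big(2\beta\,\mathbb E|S|+o(k)\big)
\le\lambda\Delta+2\mu\lambda^2(\Delta+\mu k)+o(k).$$
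Substituting into (11), we obtain
$$\Delta\le2K\lambda(1+2\mu\lambda)\Delta+4K\mu^2\lambda^2k+o(k).$$

By (6), $2K\lambda<0.063$ and $2\mu\lambda<0.032$. So the coefficient of $\Delta$ on the right is below $0.07$, and
$$\Delta\le4.4Kz^2k+o(k).$$
By (10), $(\ln G)'(z)\le(5Kz^2+2z/q)k+o(k)$. Integrating over $[0,r]$ and using $G(0)\le1$, we get
$$\ln G(r)\le\Big(\frac5{96}+\frac1q\Big)r^2k+o(k)\le0.054\,r^2k+o(k).\qquad\square$$

### 3.4 Near the negative axis

**Lemma 11.** If $z=-re^{i\varphi}$ with $|\varphi|\le\pi/4$, then
$$\ln|G(z)|\le\Big(\frac18\cos\varphi-\frac12\cos2\varphi+0.014\Big)r^2k+o(k).$$

*Proof.* Put $c=r\cos\varphi$ and $\rho=|1+(1-1/q)z|$. Then
$$1-c\le\rho<1,\qquad 1\le|1-z/q|\le\exp\Big(\frac cq+\frac{r^2}{2q^2}\Big).$$

Let $Y(u)=\operatorname{rk}(T\cap\ker u)$. For $u\ne0$, the set $B\cap\ker u$ has rank $k-1$, so $X(u)\ge k-1-Y(u)$. Consequently
$$|G(z)|\le|1-z/q|^n\,\rho^{k-1}\,q^{-k}\sum_{u\in V^*}\rho^{-Y(u)}. \tag{12}$$

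Put $\delta=1/\rho-1$, so that $0<\delta\le c+2r^2$. By considering the subsets of one basis of $T\cap\ker u$, we see that
$$(1+\delta)^{Y(u)}\le\sum_I\delta^{|I|},$$
where $I$ runs over the linearly independent subsets of $T\cap\ker u$. A fixed independent set $I$ lies in $\ker u$ for a $q^{-|I|}$ fraction of all $u$. Hence
$$q^{-k}\sum_u\rho^{-Y(u)}\le(1+\delta/q)^{|T|}\le\exp\big((c+2r^2)|T|/q\big).$$

The power series of the logarithm gives
$$\ln\rho\le-\Big(1-\frac1q\Big)c-\frac{r^2}2\cos2\varphi+\frac{r^2}q+\frac{r^3}2 .$$

Insert these estimates into (12). We have $(n+|T|)/q=\mu k+o(k)$, $|T|/q\le rk/8$ and $n\le2qk$. Therefore
$$\frac{\ln|G(z)|}k\le c\Big(\mu-1+\frac1q\Big)-\frac{r^2}2\cos2\varphi+r^2\Big(\frac2q+\frac{3r}4\Big)+o(1).$$
By (6), $\mu-1+1/q<r/8$ and $2/q+3r/4<0.014$. $\square$

### 3.5 Conclusion

Jensen's formula gives
$$2\pi\ln G(0)\le\int_{-\pi}^{\pi}\ln|G(-re^{i\varphi})|\,d\varphi .$$
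The left side tends to $0$. On the right, use Lemma 11 for $|\varphi|\le\pi/4$, and Lemmas 9 and 10 on the rest of the circle. The integral is then at most
$$\Big(\frac{\sqrt2}8-\frac12+0.014\cdot\frac\pi2+0.054\cdot\frac{3\pi}2\Big)r^2k+o(k)\le-0.04\,r^2k+o(k).$$
This tends to $-\infty$, a contradiction. $\blacksquare$

## 4. Proof of Proposition 3

Suppose that along some sequence of $k$ there are sets $B\subseteq\mathbb F_q^k$ with $|B|\le(q^2+o(1))k$ that meet every affine subspace of codimension $2$. Apply the Jamison–Brouwer–Schrijver theorem inside an affine hyperplane. It shows that every affine hyperplane contains more than $(q-1)(k-1)$ points of $B$.

Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace. Consider the binary linear code with words $(\operatorname{Tr}u(x))_{x\in B}$, where $u$ runs over the linear functionals on $\mathbb F_q^k$. Pad it with zeros to length $(q^2+o(1))k$.

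For $u\ne0$, the set where $\operatorname{Tr}u=1$ is a union of $q/2$ parallel hyperplanes. So the code has $q^k$ words and relative distance at least $\frac12(1-1/q)-o(1)$.

The MRRW bound [12] states that binary codes of relative distance at least $\delta\le1/2$ have asymptotic rate at most $H_2\big(\frac12-\sqrt{\delta(1-\delta)}\big)$, where $H_2$ is the binary entropy function. Hence
$$\log_2q\le q^2H_2(y),\qquad y=\tfrac12\big(1-\sqrt{1-q^{-2}}\big)\le0.255\,q^{-2}.$$
Since $H_2(y)\le y\log_2(e/y)$, this gives $\log_2q\le0.88+0.51\log_2q$. That is false for $q\ge4$. $\blacksquare$
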